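\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsthm}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\def\cc{\mathbb C}
\def\rr{\mathbb R}
\def\cp{\mathbb{CP}}
\def\la{\lambda}
\def\hg{\widehat\gamma}
\def\diag{\operatorname{diag}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{On the Polynomial Birkhoff Conjecture on surfaces of constant curvature: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A theorem of Bialy, Mironov and Glutsyuk, conjectured by Bolotin, describes the polynomially integrable billiards on the plane, the sphere and the hyperbolic plane: {\it if the boundary is countably piecewise $C^2$-smooth and has a non-geodesic arc, then it is made of arcs of confocal conics and segments of admissible geodesics.} We give a short self-contained proof in the same generality. We lift the complex dual curve of the boundary to the unit quadric and consider the Wronskian of the lift. A one-variable polynomial, read from the lowest weight part of the integral, shows that the Wronskian cannot have positive order at a singular or inflectional branch. By the Pl\"ucker formula there are then at most two such branches, and B\'ezout's Theorem for three lines shows that the curve is a conic. The same argument covers the algebraic curves that generate polynomially integrable outer billiards.
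\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Main results}

Near its boundary an elliptic billiard table is foliated by closed {\it caustics}, that is, curves whose tangent lines stay tangent after reflection. According to the {\bf Birkhoff Conjecture}, no other strictly convex planar table has this property. The {\bf Polynomial Birkhoff Conjecture} replaces the foliation by a first integral polynomial in the velocity. It was proposed by S.V.Bolotin \cite{bol1, bol2} and proved in the papers of M.Bialy and A.E.Mironov \cite{bm, bm2} and A.Glutsyuk \cite{gl}. The purpose of this paper is to give a much shorter proof.

Let $\ip{\cdot}{\cdot}$ and $[\cdot,\cdot]$ be the standard scalar and vector products on $\rr^3$, extended bilinearly to $\cc^3$. The sign $\perp$ always refers to $\ip{\cdot}{\cdot}$. For a symmetric matrix $B$ we write $Q_B(x)=\ip{Bx}{x}$. The surface $\Sigma\subset\rr^3$ is one of the following, with the metric induced by $Q=Q_A$:

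- the plane $\{x_3=1\}$, with $A=\diag(1,1,0)$;

- the sphere $\{Q=1\}$, with $A=\diag(1,1,1)$;

- the hyperbolic plane $\{Q=-1,\ x_3>0\}$, with $A=\diag(1,1,-1)$.

\noindent Geodesics are the non-empty sections $\Sigma\cap a^\perp$, $a\neq0$. Conics are the sections of $\Sigma$ by real quadratic cones.

\begin{definition}
A connected open set $\Omega\subset\Sigma$ has {\it countably piecewise $C^2$-smooth boundary}, if $\partial\Omega$ is a one-dimensional $C^2$-submanifold near each point of an open dense subset $\partial\Omega_{reg}\subset\partial\Omega$.
\end{definition}

A billiard trajectory follows geodesics inside $\Omega$. At a point $r\in\partial\Omega_{reg}$ its velocity $v$ is replaced by the mirror image $v^*$ of $v$ in the line $T_r\partial\Omega$.

\begin{definition}
The billiard in $\Omega$ is {\it polynomially integrable}, if some function $\Phi(r,v)$ on $T\Sigma|_\Omega$, polynomial in $v$ of bounded degree, is constant on trajectories and non-constant on $\{|v|=1\}$. It is {\it analytically integrable}, if some function given on a set $\{|v|\leq\varepsilon\}$ by a convergent power series in $v$ is constant on trajectories and is not a function of $|v|$ alone.
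\end{definition}

\begin{theorem}[{\cite[theorem 1.6]{gl}}] \label{tsmooth}
If the boundary of a polynomially integrable billiard in $\Sigma$ is connected, $C^2$-smooth and not contained in a geodesic, then it is a connected component of a conic.
\end{theorem}

\begin{corollary}
Among bounded planar tables with connected $C^2$-smooth boundary, only ellipses are polynomially integrable.
\end{corollary}

The general statement needs two more definitions, see \cite{ves, bol2, gl}.

\begin{definition} \label{dadm}
Let $B$ be a real symmetric matrix, not proportional to $A$, with $\det(B-\la A)\not\equiv0$. Its {\it confocal pencil} is the family of conics
$$\Gamma_\la=\{r\in\Sigma \ | \ \ip{(B-\la A)^{-1}r}{r}=0\},\qquad \la\in\rr,\ \ \det(B-\la A)\neq0.$$
A geodesic $\Sigma\cap a^\perp$ is {\it admissible} for the pencil, if for some $\la\in\rr$ either

1) $(B-\la A)a=0$, or

2) $B-\la A=Aa\otimes b+b\otimes Aa$ for some $b\in\rr^3\setminus\{0\}$ with $\ip ab=0$.
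\end{definition}

These are the admissible geodesics of \cite[definition 1.15]{gl}. The second geodesic listed there in the non-Euclidean case is obtained from 2) by the substitution $(a,b)\mapsto(Ab,Aa)$.

\begin{definition}
A billiard is {\it countably confocal}, if there is a confocal pencil such that each component of $\partial\Omega_{reg}$ lies in one of its conics or admissible geodesics, and at least one component lies in a conic.
\end{definition}

Here is the main theorem.

\begin{theorem}[{\cite[theorem 1.21]{gl}}] \label{tmain}
Suppose that $\Omega\subset\Sigma$ has countably piecewise $C^2$-smooth boundary and that $\partial\Omega_{reg}$ contains a non-geodesic arc. If the billiard in $\Omega$ is polynomially or analytically integrable, then it is countably confocal.
\end{theorem}

The converse is due to Bolotin \cite{bol2} and is not used below.

\subsection{Sketch of proof of Theorem \ref{tmain} and plan of the paper}

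Projective duality turns Theorem \ref{tmain} into a statement on complex algebraic curves. This known reduction is proved in Section 2. We state its outcome in the following terms.

\begin{definition} \label{dint}
Let $Q$ be a quadratic form on $\cc^3$, of any rank. Let $\gamma\subset\cp^2$ be an irreducible algebraic curve of degree $d\geq2$ on which $Q$ does not vanish identically. A {\it normalized lift} of $\gamma$ is a holomorphic map $x(s)$ from a domain in $\cc$ to the quadric $\{Q=1\}$ that projects to a non-constant map into $\gamma$. A homogeneous polynomial $\Psi$ on $\cc^3$ is an {\it integral} of the pair $(\gamma,Q)$, if for every normalized lift and all $s$, $t$ one has
\begin{equation}\Psi(x(s)+tx'(s))=\Psi(x(s)-tx'(s)).\label{even}\end{equation}
\end{definition}

\begin{theorem} \label{talg}
If a non-zero integral of $(\gamma,Q)$ vanishes on $\gamma$, then $\gamma$ is a conic.
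\end{theorem}

\begin{remark}
For $Q$ of rank 2 or 3, the involution $x+tx'\mapsto x-tx'$ is the angular symmetry of Bialy and Mironov, and Theorem \ref{talg} is \cite[theorem 1.25]{gl}. For $Q=x_3^2$ it is the central symmetry of an affine tangent line. Theorem \ref{talg} then gives the result of Glutsyuk and Shustin \cite{gs} on algebraic curves generating polynomially integrable outer billiards.
\end{remark}

Let $\hg$ be the normalization of $\gamma$, and let $g$ be its genus. A point $P\in\hg$ is a local branch of $\gamma$. We attach three integers to it: its multiplicity $q\geq1$, its intersection index $p>q$ with its tangent line, and the order $e\geq0$ to which $Q$ vanishes on it. Call $P$ {\it special}, if $p\geq3$. Thus the non-special branches are those with $(q,p)=(1,2)$: they are smooth and have no inflection. Set
\begin{equation}\sigma=\sigma(P)=p+q-\tfrac32e.\label{sigma}\end{equation}
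This is the order at $P$ of the Wronskian $\det(x,x',x'')$ of a normalized lift, when $s$ is the logarithm of a local parameter. We need just one local fact.

\begin{theorem} \label{tloc}
Under the hypothesis of Theorem \ref{talg}, one has $\sigma\leq0$ at every special point.
\end{theorem}

In Section 3 we express the leading coefficient of $\Psi(x+tx')$ at $t=0$ as a power of the Wronskian. This bounds from above the lowest weight of a monomial of $\Psi$ at the branch. In Section 4 we show that at a special point with $\sigma>0$ the lowest weight part of $\Psi$ cannot satisfy both this bound and (\ref{even}). In Section 5 we deduce Theorem \ref{talg} from the identity $\sum_P(3-\sigma(P))=6-6g$, which by Theorem \ref{tloc} allows at most two special points. Section 6 puts the pieces together.

Sections 3--5 take the place of the following parts of the original proof:

- the theorem of \cite{bm, bm2} locating the singular and inflection points;

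- the asymptotics of defining functions and their Hessians \cite[section 3]{gl};

- the analysis of intersections with a moving tangent line, of degenerating involutions and of asymptotic divisors, with the four theorems based on it \cite[section 4]{gl} and the lemma \cite[lemma 3.16]{gs} used there;

- the count of singularity invariants \cite[section 5]{gl}, together with the characterization of conics \cite[theorem 1.6]{gs} on which it ends.

\noindent We use no result from the billiard literature without proof. From algebraic geometry we use only normalization, B\'ezout's Theorem and the degree $2g-2$ of the canonical bundle.

\subsection{Historical remarks}

The Birkhoff Conjecture appeared in print in a paper by H.Poritsky \cite{por}. M.Bialy \cite{bia} showed that a foliation of the whole phase cylinder by non-contractible invariant curves forces the table to be a disk. V.Kaloshin and A.Sorrentino \cite{ks} proved a local version near ellipses. A recent preprint \cite{oai} presents a proof for $C^\infty$-smooth planar tables of positive curvature with a continuous collar of caustics. Theorem \ref{tmain} assumes neither convexity nor a foliation, and is not a special case of these results.

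Bolotin \cite{bol1, bol2} showed that a polynomial integral is a polynomial in the moment vector and that one conical arc forces confocality. He also proved the polynomial conjecture under non-singularity assumptions on the complexified boundary. S.Tabachnikov \cite{tab} found, for outer billiards, that the cubic term of the symmetry condition yields an identity for a Hessian. Bialy and Mironov \cite{bm, bm2} introduced the dual, angular billiard and obtained the corresponding identity, treating multiple factors by extracting a root of the integral. Glutsyuk and E.Shustin \cite{gs} settled the outer billiard problem, and Glutsyuk \cite{gl} completed the proof of Theorem \ref{tmain}. Later Glutsyuk \cite{grat} treated all rationally integrable dual billiards. That theorem is more general than Theorem \ref{talg}. Its proof again combines a detailed local classification with Shustin's generalized Pl\"ucker formula.

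Several ideas below come from these works. The results of Section 2 are due to Bolotin, Bialy and Mironov, and Subsection 2.2 condenses the argument of \cite[subsection 2.2]{gl}. Proposition \ref{pwr} is the Tabachnikov--Bialy--Mironov identity in parametric form. The scheme of a local restriction followed by a global count is that of \cite{gs, gl}. The lowest quasihomogeneous part of an integral is used, along with a Hessian identity, in \cite{grat}. The logarithmic derivative in Subsection 4.2 plays the role of the sums over roots in \cite{gs} and \cite[subsections 4.4, 4.5]{gl}. The contribution of this paper is the direct proof of the single inequality of Theorem \ref{tloc}, and the observation that this inequality suffices, so that the branches with $\sigma\leq0$ need no local study.

\section{Preliminaries: from the billiard to its dual curve}

In this section $\Omega$ satisfies the hypotheses of Theorem \ref{tmain}, and $Q=Q_A$.

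\subsection{Moment vector and reflection}

The {\it moment} $M=[r,v]$ is constant along the geodesic flow, because the acceleration of a geodesic is a multiple of $r$. For fixed $r\in\Sigma$ the map $v\mapsto[r,v]$ is an isomorphism $T_r\Sigma\to r^\perp$, and
\begin{equation}Q([r,v])=|v|^2.\label{isom}\end{equation}
This is immediate on the plane, and is Lagrange's identity in the other two cases.

\begin{proposition}[Bolotin] \label{pmom}
There is a real homogeneous polynomial $\Psi$ of even degree $2n$, not a constant multiple of $Q^n$, such that
\begin{equation}\Psi([r,v])=\Psi([r,v^*])\quad\text{for all } r\in\partial\Omega_{reg},\ v\in T_r\Sigma.\label{refl}\end{equation}
\end{proposition}

\begin{proof}
Multiplication of velocities by a positive constant sends trajectories to trajectories. So the homogeneous parts in $v$ of a polynomial or analytic integral are integrals. Choose one of them, $\Phi$, that is non-constant on $\{|v|=1\}$, and let $N$ be its degree.

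Let $U\subset\Omega$ be a small convex disk. Over $U$ each non-zero value of the moment is taken on at most one orbit segment. Hence $\Phi(r,v)=\varphi([r,v])$ for $v\neq0$, where $\varphi$ is defined on the open set $\bigcup_{r\in U}r^\perp\setminus\{0\}$ and is a form of degree $N$ on each plane $r^\perp$.

Take distinct points $r_0,\dots,r_N\in U$, no three on a geodesic. Suppose that a form $\Psi$ of degree $N$ on $\rr^3$ equals $\varphi$ on the planes $r_i^\perp$, $i<j$. Then $\varphi-\Psi$ vanishes on $j$ distinct lines of $r_j^\perp$. On that plane it therefore equals $R(M)\prod_{i<j}\ip{r_i}{M}$ for some form $R$ of degree $N-j$. Add this product to $\Psi$. By induction we get $\Psi=\varphi$ on all $N+1$ planes.

If $r\in U$ lies on no geodesic $r_ir_j$, then $\varphi-\Psi$ vanishes on $N+1$ distinct lines of $r^\perp$, hence on $r^\perp$. These planes cover the domain of $\varphi$ except for finitely many lines. Since $\varphi-\Psi$ is polynomial on every plane $r^\perp$, $r\in U$, it vanishes identically. The forms $\Psi$ for overlapping disks agree on an open set, and $\Omega$ is connected. So $\Phi=\Psi([r,v])$ over all of $\Omega$.

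Near a point $r\in\partial\Omega_{reg}$ at least one side of the boundary lies in $\Omega$. Hence (\ref{refl}) holds for an open half-plane of vectors $v$, and so for all $v$. If $N$ is odd, replace $\Psi$ by $\Psi^2$. The function $\Psi([r,v])$ remains non-constant on the unit tangent bundle of $\Omega$, since the bundle is connected. By (\ref{isom}), $\Psi$ is not a constant multiple of a power of $Q$.
\end{proof}

Let $r(s)$ be an arc of $\partial\Omega_{reg}$ parametrized by length, with unit normal $\nu$ and geodesic curvature $\kappa$. Its {\it dual arc} is the $C^1$-smooth curve $x(s)=[r,r']$. As $r''-\kappa\nu$ is a multiple of $r$, we have
$$Q(x)=1,\qquad x'=\kappa[r,\nu],\qquad x\pm tx'=[r,\,r'\pm t\kappa\nu].$$
Thus (\ref{refl}) gives (\ref{even}) along the dual arc. The linear term in $t$ shows that
\begin{equation}\Psi \text{ is constant on every dual arc.}\label{const}\end{equation}
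Call the arc $r(s)$ {\it curved}, if $\kappa$ has no zeros on it. In that case $x$ and $x'$ span the plane $r(s)^\perp$, which varies with $s$. So the dual of a curved arc projects to an immersed curve in $\cp^2$ with no subarc lying in a line.

By hypothesis a curved arc exists. Fix one, and subtract from $\Psi$ a real multiple of $Q^n$ so that $\Psi$ vanishes on its dual. The new polynomial $\Psi$ is non-zero and still satisfies (\ref{refl}). Shrink the arc so that its dual projects into the smooth part of one irreducible component $\gamma=\{f=0\}$ of the curve $\{\Psi=0\}\subset\cp^2$, with $f$ irreducible. Then $\gamma$ is not a line, and $Q\not\equiv0$ on $\gamma$.

\begin{proposition}[Bialy, Mironov] \label{pdual}
The polynomial $\Psi$ is an integral of $(\gamma,Q)$.
\end{proposition}

\begin{proof}
Set $V(y)=[\nabla f(y),Ay]$. Let $y\in\{Q=1\}$ lie over a smooth point of $\gamma$. The vectors $\nabla f(y)\neq0$ and $Ay$ are independent, since their scalar products with $y$ are $0$ and $1$. So $V(y)$ spans the tangent line at $y$ to the curve $\{f=0,\ Q=1\}$. The coefficients of the powers of $t$ in $\Psi(y+tV(y))-\Psi(y-tV(y))$ are homogeneous polynomials in $y$. They vanish on the dual arc, hence at infinitely many points of $\gamma$, hence on $\gamma$. This gives (\ref{even}) for every normalized lift at generic $s$, and then at all $s$ by continuity.
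\end{proof}

\subsection{One conic implies confocality}

\begin{proposition}[Bolotin] \label{pconf}
If the above curve $\gamma$ is a conic, then the billiard is countably confocal.
\end{proposition}

\begin{proof}
The conic $\gamma$ is irreducible and has infinitely many real points. So $\gamma=\{Q_B=0\}$, where $B$ is real and non-degenerate. It is not proportional to $A$, since $Q\not\equiv0$ on $\gamma$. Along a normalized lift
$$Q(x+tx')=1+t^2Q(x'),\qquad Q_B(x+tx')=t^2Q_B(x')\not\equiv0,$$
the latter because $\gamma$ contains no line. Thus $Q$ and $Q_B$ are integrals. Any integral of degree $2m>0$ takes a constant value $c$ on a normalized lift, so it can be written as $cQ^m+Q_B\Psi_1$. By the above formulas $\Psi_1$ is an integral of degree $2m-2$. By induction $\Psi$ is a binary form in $Q_B$ and $Q$:
\begin{equation}\Psi=\prod_{j=1}^n(\xi_jQ_B+\eta_jQ),\qquad \xi_j,\eta_j\in\cc.\label{prod}\end{equation}
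Recall that $Q_B$ divides $\Psi$. In particular, some $\xi_j$ is non-zero.

{\it Curved arcs.} Let $x(s)$ be dual to any curved arc $r(s)$ in $\partial\Omega_{reg}$. By (\ref{const}) and (\ref{prod}), $Q_B(x(s))$ takes finitely many values, so it is a real constant $\la$. Set $C=B-\la A\neq0$. Then $\ip{Cx}{x}=\ip{Cx}{x'}=0$. The matrix $C$ is non-degenerate, as otherwise a subarc of $x(s)$ would project into a line. Since $x$ and $x'$ span $r^\perp$, the vector $r$ is a multiple of $Cx$. Therefore $\ip{C^{-1}r}{r}=0$, and the arc lies in $\Gamma_\la$.

The conic $\Gamma_\la$ is a smooth curve, closed in $\Sigma$, whose geodesic curvature has no zeros. By continuity of $\kappa$, a maximal curved arc has no endpoint in $\partial\Omega_{reg}$. Hence each component of $\partial\Omega_{reg}$ lies either in one conic $\Gamma_\la$ or in a geodesic.

{\it Geodesic segments.} Along a geodesic segment $r(s)$ in $\partial\Omega_{reg}$ the vector $a=[r,r']$ is constant. The segment lies in $a^\perp$, and $Q(a)=1$. The linear involution
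$$S(M)=2\ip{Aa}{M}a-M$$
fixes $a$ and preserves $Q$. By (\ref{isom}) one has $[r,v^*]=S[r,v]$. So $\Psi\circ S=\Psi$ on the infinitely many planes $r(s)^\perp$, and hence everywhere. Thus $Q_B\circ S$ is an irreducible factor of $\Psi$, and by (\ref{prod}) it lies in the span of $Q_B$ and $Q$.

Consequently $S$ preserves this span, and also its one-dimensional subspace of forms vanishing at $a$. That subspace is generated by $Q_C$, where now $C=B-Q_B(a)A$. So $Q_C\circ S=\pm Q_C$. Set $b=Ca$. Then $\ip ab=0$ and
$$Q_C(SM)=Q_C(M)-4\ip{Aa}{M}\ip bM.$$
The plus sign gives $b=0$, which is case 1) of Definition \ref{dadm}. The minus sign gives $Q_C(M)=2\ip{Aa}{M}\ip bM$, which is case 2).
\end{proof}

\section{Wronskian formula and its asymptotics}

In Sections 3--5 the pair $(\gamma,Q)$ is as in Definition \ref{dint}, and $\Psi$ is a non-zero integral of degree $N$ vanishing on $\gamma$. Let $f$ be the irreducible polynomial defining $\gamma$. Write
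$$\Psi=f^kf_1,\qquad k\geq1,\qquad f\nmid f_1.$$

\subsection{The Wronskian formula}

\begin{proposition} \label{pwr}
Let $x(s)$ be a normalized lift, and set $W=\det(x,x',x'')$. Let $h(s)$ be the coefficient of $t^{2k}$ in $\Psi(x+tx')$. Then $h^3=cW^{2k}$ for a constant $c\neq0$.
\end{proposition}

\begin{proof}
One has $W\not\equiv0$, since $\gamma$ is not a line. By analyticity it is enough to work near a value of $s$ at which $W$, $df(x)$ and $f_1(x)$ are non-zero. Near the point $x(s)$ we have $\Psi=F^k$, where $F=ff_1^{1/k}$ is holomorphic. The covector $dF(x)$ is non-zero and annihilates $x$ and $x'$. Hence
$$dF(x)=\rho(s)\det(x,x',\,\cdot\,),\qquad\rho\neq0.$$
Differentiating the identity $F(x(s))=0$ two and three times, we get
$$u:=d^2F(x',x')=-\rho W\neq0,\qquad d^3F(x',x',x')+3\,d^2F(x',x'')=-\rho W'.$$
The $k$-th power of the series
$$F(x+tx')=\tfrac12u\,t^2+\tfrac16d^3F(x',x',x')\,t^3+\dots$$
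is even in $t$. Therefore $d^3F(x',x',x')=0$, and $h=(u/2)^k$. It follows that
$$u'=2\,d^2F(x',x'')=-\tfrac23\rho W'=\tfrac23\,u\,W'/W.$$
So $u^3/W^2$ is a non-zero constant.
\end{proof}

\subsection{Asymptotics along a local branch}

Fix $P\in\hg$. Choose linear coordinates $(X,Y,Z)$ on $\cc^3$ and a local parameter $\tau$ at $P$ so that the branch is the projection of the injective curve
\begin{equation}y(\tau)=(1,\ \tau^q,\ \tau^pz(\tau)),\qquad z \text{ holomorphic},\quad z(0)=1.\label{branch}\end{equation}
Multiplying the three basis vectors by a common constant, we can assume that $Q(y(\tau))=\tau^e(1+O(\tau))$.

\begin{proposition} \label{pe}
If $\sigma>0$, then $e\in\{0,\ q,\ \min(p,2q)\}$. If $\sigma=0$, then $p=2q$.
\end{proposition}

\begin{proof}
On the curve (\ref{branch}) the monomials $X^2$, $XY$, $Y^2$, $XZ$, $YZ$, $Z^2$ have, in some order, the orders
$$0<q<\min(p,2q)\leq\max(p,2q)<p+q<2p.$$
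So $e$ is one of these six numbers, unless $p=2q<e$. Now $\sigma$ has the sign of $\frac23(p+q)-e$. The number $\frac23(p+q)=\frac23p+\frac13(2q)$ lies between $p$ and $2q$, strictly if $p\neq2q$. Both statements follow.
\end{proof}

Give the variables $X$, $Y$, $Z$ the {\it weights}
$$a_X=-\tfrac e2,\qquad a_Y=q-\tfrac e2,\qquad a_Z=p-\tfrac e2.$$
Thus $a_X<a_Y<a_Z$ and $a_X+a_Y+a_Z=\sigma$. Let $\mu$ be the lowest weight of a monomial of $\Psi$, and let $\Psi_0\neq0$ be the sum of the terms of $\Psi$ of weight $\mu$. Set
$$\psi(w)=\Psi_0(w-a_X,\ w-a_Y,\ w-a_Z).$$

\begin{proposition} \label{pas}
One has $\psi(-w)=(-1)^N\psi(w)$ and
\begin{equation}\mu\leq\tfrac23k\sigma.\label{upper}\end{equation}
\end{proposition}

\begin{proof}
Put $\tau=\exp s$, with $s$ in a left half-plane, and consider the normalized lift $x=y/\sqrt{Q(y)}$. Its coordinate of weight $a$ is $\tau^a$ times a holomorphic function of $\tau$ equal to $1$ at $0$. The $j$-th derivative of this coordinate in $s$ is $\tau^a(a^j+O(\tau))$. Hence, as $\tau\to0$,
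\begin{gather*}
W=\tau^\sigma\bigl(pq(p-q)+O(\tau)\bigr),\\
\Psi(x+tx')=\tau^\mu\bigl(\Psi_0(1+a_Xt,\ 1+a_Yt,\ 1+a_Zt)+O(\tau)\bigr).
\end{gather*}
The constant in the first formula is a Vandermonde determinant, and the second formula holds coefficientwise in $t$. By (\ref{even}), the polynomial $\Psi_0(1+a_Xt,1+a_Yt,1+a_Zt)$ is even. Substituting $t=-1/w$ gives the first statement. The second formula also gives $h=O(|\tau|^\mu)$. On the other hand, by Proposition \ref{pwr}, $|h|$ is asymptotic to a positive multiple of $|\tau|^{2k\sigma/3}$. This proves (\ref{upper}).
\end{proof}

\section{Local branches and the lowest weight part}

\subsection{The two extreme monomials}

The monomials of $\Psi_0$ have the same degree and the same weight. So their exponent vectors differ by integer multiples of
\begin{equation}\frac1{\gcd(p,q)}\,(p-q,\ -p,\ q).\label{step}\end{equation}
They lie on a segment, whose ends correspond to two monomials of $\Psi_0$ of the form
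$$m_X=X^\alpha\,Y^{\beta+pl}\,Z^\delta,\qquad m_Y=X^{\alpha+(p-q)l}\,Y^\beta\,Z^{\delta+ql}.$$
Here $\alpha,\beta,\delta\geq0$ are integers and $l\geq0$ is rational. The least exponents of $X$ and of $Z$ occur only in $m_X$, and the least exponent of $Y$ occurs only in $m_Y$. Therefore $\psi\not\equiv0$, and
\begin{equation}\psi \text{ has orders exactly } \alpha,\ \beta,\ \delta \text{ at the points } a_X,\ a_Y,\ a_Z.\label{orders}\end{equation}

\begin{proposition} \label{pl}
One has $l\geq k$.
\end{proposition}

\begin{proof}
For small $\tau\neq0$ the $q$ points $y(\zeta\tau)$, $\zeta^q=1$, are distinct zeros of $f$ with the same first two coordinates. Hence the polynomial $Z\mapsto\Psi(1,\tau^q,\tau^pZ)$ is divisible by
$$\prod_{\zeta^q=1}\bigl(Z-\zeta^pz(\zeta\tau)\bigr)^k.$$
After division by $\tau^{\mu-Na_X}$, the former polynomial tends to $\Psi_0(1,1,Z)$ as $\tau\to0$. Divisibility by monic polynomials of a fixed degree passes to the limit. So $\Psi_0(1,1,Z)$ has at least $kq$ non-zero roots, counted with multiplicity. It has exactly $ql$ of them, since its lowest and highest terms have degrees $\delta$ and $\delta+ql$.
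\end{proof}

\subsection{Parity. Proof of Theorem \ref{tloc}}

Assume that $\sigma>0$. We have to show that $p=2$.

\medskip
{\bf Case 1): $p\leq2q$.} Then $0<\sigma=3a_Y+p-2q\leq3a_Y$, so $a_Z>a_Y>0$. By Proposition \ref{pe} there are three possibilities. In the last two we use (\ref{orders}) and the fact that $\psi$ has equal orders at opposite points.

- If $e=0$, then $a_X=0$.

- If $e=q$, then $a_X=-a_Y$, and so $\alpha=\beta$.

- If $e=p$, then $a_X=-a_Z$, and so $\alpha=\delta$.

\noindent Each time $\alpha a_X+\beta a_Y+\delta a_Z\geq0$. Hence the weight $\mu$ of $m_X$ is at least $pl\,a_Y$. By Proposition \ref{pl} and (\ref{upper}),
$$pk\,a_Y\leq\mu\leq\tfrac23k\sigma\leq2k\,a_Y.$$
Thus $p=2$.

\medskip
{\bf Case 2): $p>2q$.} We show that this case does not occur. The first two entries of the integer vector (\ref{step}) now exceed the third in absolute value, so their absolute values are at least 2. Substitute $(X,Y,Z)=(w-a_X,w-a_Y,w-a_Z)$ in the monomials. Then, up to non-zero constant factors,
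$$\psi=m_X\bigl(1+O((w-a_X)^2)\bigr)\ \text{ near } a_X,\qquad \psi=m_Y\bigl(1+O((w-a_Y)^2)\bigr)\ \text{ near } a_Y.$$
So the constant terms of the Laurent series of $\psi'/\psi$ at $a_X$ and $a_Y$ are those of $m_X'/m_X$ and $m_Y'/m_Y$ respectively:
$$c_X=-\frac{\beta+pl}q-\frac\delta p,\qquad c_Y=\frac{\alpha+(p-q)l}q-\frac{\delta+ql}{p-q}.$$
The function $\psi'/\psi$ is odd, by Proposition \ref{pas}. Hence its constant terms at opposite points are opposite. Proposition \ref{pe} again leaves three possibilities.

Subcase 2a): $e=0$. The weights are $0$, $q$, $p$. So $\mu\geq plq\geq kp>\frac23k(p+q)=\frac23k\sigma$, which contradicts (\ref{upper}).

Subcase 2b): $e=q$. Then $a_X=-a_Y$, so $\alpha=\beta$ and
$$0=c_X+c_Y=-l-\frac\delta p-\frac{\delta+ql}{p-q}.$$
This is impossible, since $l>0$.

Subcase 2c): $e=2q$. The weights are $-q$, $0$, $p-q$, and $\sigma=p-2q$. As $a_Y=0$, we get $c_Y=0$. This means that the exponents of $X$ and $Z$ in $m_Y$ are $\theta q$ and $\theta(p-q)$ for some number $\theta$. Their sum is $\theta p=\alpha+\delta+pl\geq k$. Computing the weight of $m_Y$, we find
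$$\mu=\theta\bigl((p-q)^2-q^2\bigr)=\theta p\,\sigma\geq k\sigma,$$
which contradicts (\ref{upper}). This completes the proof of Theorem \ref{tloc}. \qed

\section{Pl\"ucker formula. Proof of Theorem \ref{talg}}

The local expressions $\det(y,y_\tau,y_{\tau\tau})\,d\tau^3$, where $y$ is a non-vanishing holomorphic lift of the map $\hg\to\cp^2$, define a holomorphic section of $\mathcal O(3)\otimes K^{3}$ over $\hg$. Here $K$ is the canonical bundle. By (\ref{branch}) this section has order $p+q-3$ at $P$. This gives the classical Pl\"ucker formula (cf. \cite[chapter 2, section 4]{gh})
\begin{equation}\sum_{P\in\hg}(p+q-3)=3d+6g-6,\label{pluck}\end{equation}
to which only special points contribute. By B\'ezout's Theorem $\sum_Pe=2d$. Together with (\ref{sigma}) and (\ref{pluck}) this yields
\begin{equation}\sum_{P\in\hg}(3-\sigma)=6-6g.\label{count}\end{equation}
A non-special point contributes $\frac32e\geq0$ to (\ref{count}). A special point contributes at least $3$, by Theorem \ref{tloc}.

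Suppose that $d\geq3$. By (\ref{pluck}) a special point exists. Then (\ref{count}) shows that $g=0$ and that there are at most two special points. Choose distinct $P_1,P_2\in\hg$ so that every special point is one of them, and mark their invariants by the indices $1$ and $2$. Formula (\ref{pluck}) becomes
\begin{equation}p_1+p_2+(q_1+q_2)=3d.\label{three}\end{equation}
Let $L_j$ be a linear form defining the tangent line to the branch $P_j$. Let $L$ be a non-zero linear form vanishing at the base points of both branches. B\'ezout's Theorem for these three lines gives
$$p_1\leq d,\qquad p_2\leq d,\qquad q_1+q_2\leq d.$$
By (\ref{three}) all three are equalities. So the divisors of $L_1$, $L_2$, $L$ on $\hg$ are
$$dP_1,\qquad dP_2,\qquad q_1P_1+q_2P_2.$$
Since $p_j=d\geq3$, both points are special, and (\ref{count}) forces $\sigma(P_1)=\sigma(P_2)=0$. By Proposition \ref{pe}, $q_1=q_2=d/2$. Hence the function $L_1L_2/L^2$ has no poles on $\hg$, and equals a constant $c$. The quadratic form $L_1L_2-cL^2$ vanishes on $\gamma$. It is non-zero, because $L_1$ and $L$ have different divisors and so are not proportional. This contradicts $d\geq3$. Therefore $d=2$. \qed

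\section{Proof of main theorems}

\subsection{General boundary. Proof of Theorem \ref{tmain}}

Subsection 2.1 provides a non-linear irreducible curve $\gamma$ and a non-zero polynomial $\Psi$ vanishing on it. By Proposition \ref{pdual}, $\Psi$ is an integral of $(\gamma,Q_A)$. By Theorem \ref{talg}, $\gamma$ is a conic. By Proposition \ref{pconf}, the billiard is countably confocal. \qed

\subsection{Smooth connected boundary. Proof of Theorem \ref{tsmooth}}

Here $\partial\Omega_{reg}=\partial\Omega$ has one component, and its geodesic curvature does not vanish identically. By Theorem \ref{tmain} it lies in a conic $\Gamma_\la$. It is open in $\Gamma_\la$, since both are one-dimensional submanifolds of $\Sigma$. It is also closed and connected. So it is a connected component of $\Gamma_\la$. \qed

\begin{thebibliography}{99}

\bibitem{bia} Bialy, M. {\it Convex billiards and a theorem by E. Hopf.} Math. Z. {\bf 214} (1993), 147--154.

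\bibitem{bm} Bialy, M.; Mironov, A.E. {\it Angular billiard and algebraic Birkhoff conjecture.} Adv. Math. {\bf 313} (2017), 102--126.

\bibitem{bm2} Bialy, M.; Mironov, A.E. {\it Algebraic Birkhoff conjecture for billiards on Sphere and Hyperbolic plane.} J. Geom. Phys. {\bf 115} (2017), 150--156.

\bibitem{bol1} Bolotin, S.V. {\it Integrable Birkhoff billiards.} Moscow Univ. Mech. Bull. {\bf 45}:2 (1990), 10--13.

\bibitem{bol2} Bolotin, S.V. {\it Integrable billiards on surfaces of constant curvature.} Math. Notes {\bf 51} (1992), 117--123.

\bibitem{gl} Glutsyuk, A. {\it On polynomially integrable Birkhoff billiards on surfaces of constant curvature.} J. Eur. Math. Soc. {\bf 23} (2021), 995--1049. Statement numbers refer to arXiv:1706.04030.

\bibitem{grat} Glutsyuk, A. {\it On rationally integrable planar dual and projective billiards.} arXiv:2112.07056.

\bibitem{gs} Glutsyuk, A.; Shustin, E. {\it On polynomially integrable planar outer billiards and curves with symmetry property.} Math. Ann. {\bf 372} (2018), 1481--1501.

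\bibitem{gh} Griffiths, Ph.; Harris, J. {\it Principles of algebraic geometry.} Wiley, New York, 1978.

\bibitem{ks} Kaloshin, V.; Sorrentino, A. {\it On the local Birkhoff conjecture for convex billiards.} Ann. of Math. {\bf 188} (2018), 315--380.

\bibitem{oai} OpenAI. {\it Rigidity of smooth billiards with a continuous caustic collar.} Preprint, September 2026, github.com/openai/math.

\bibitem{por} Poritsky, H. {\it The billiard ball problem on a table with a convex boundary -- an illustrative dynamical problem.} Ann. of Math. {\bf 51} (1950), 446--470.

\bibitem{tab} Tabachnikov, S. {\it On algebraically integrable outer billiards.} Pacific J. Math. {\bf 235} (2008), no. 1; arXiv:0708.0255.

\bibitem{ves} Veselov, A.P. {\it Confocal surfaces and integrable billiards on the sphere and in the Lobachevsky space.} J. Geom. Phys. {\bf 7} (1990), 81--107.

\end{thebibliography}

\end{document}
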